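# Uncoupled and Parameter-Free Learning in Monotone Games at the Optimal Last-Iterate Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study repeated play of a smooth monotone game in which each player sees only its own gradients. The optimal $O(1/T)$ last-iterate rate has so far required players to start together and share a step-size tuned to the Lipschitz constant of the game. Uncoupled rules that avoid this tuning were known to converge, but without a rate. We give a learning rule that uses only the player's own action set and feedback. Its regret is at most $22GD\sqrt T$ against every adversary, where $G$ bounds the gradients and $D$ is the diameter of the action set. When all players use it, the equilibrium gap of the actions they play is $O(1/T)$, even if they start at different times. The leading constant has the order of the tuned method up to one logarithmic factor that does not grow with $T$. A variant attains the $O(1/T)$ rate on unbounded action sets. The proofs extend the stopping-time analysis of Lin, Zhou, Mertikopoulos and Jordan to step-sizes that differ across players.

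## 1 Introduction

A participant in a repeated continuous game goes through two steps in each round:

1. It chooses an action from a convex set, while the other participants choose theirs.
2. It observes the gradient of its own loss at the resulting profile.

A good learning rule should have small regret whatever the others do. It should also drive the actual play to a Nash equilibrium when everybody follows it. In smooth monotone games the best possible orders are $\sqrt T$ for regret (Abernethy et al., 2008) and $1/T$ for the equilibrium gap (Ouyang and Xu, 2021). Cai and Zheng (2023a) attained both with one rule, and called such a rule *doubly optimal*.

Their rule needs the Lipschitz constant $L$ of the joint gradient field. This constant depends on everybody's losses, so no single player knows it. Nor can a player estimate it in the usual way. It sees how much its gradient changed, but not how far the others moved to cause the change. This leads to our question: *can players who share no information, and know nothing about the game, still learn at the optimal rates?*

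**Related work.** With a common step-size tuned to $L$, optimistic gradient descent has last-iterate rate $O(1/\sqrt T)$ (Golowich et al., 2020; Cai et al., 2022; Gorbunov et al., 2022). Anchoring (Halpern, 1967; Yoon and Ryu, 2021) improves this to $O(1/T)$ (Cai and Zheng, 2023a,b). In these accelerated methods the players also share the round counter.

Lin et al. (2020) proved a last-iterate rate without knowledge of problem constants, namely $o(1/T)$ for the squared gradient norm in unconstrained cocoercive games. Their step-size is computed from the joint gradient, so it couples the players. Parameter-free solvers for monotone problems likewise compute one step-size from joint information (Diakonikolas, 2020; Lee and Kim, 2021; Shen and Kılınç-Karzan, 2026; Shehu, 2026).

The closest uncoupled result is that of Hsieh et al. (2021). Their player-specific step-sizes give optimal regret and last-iterate convergence, but no convergence rate. Rates are available under more structure. Jordan et al. (2023) treat strongly monotone games, and Tsuchiya et al. (2026) obtain scale-invariant bounds for time-averaged play in finite games. Cai et al. (2025) convert time-average guarantees into last-iterate guarantees when utilities are linear. To our knowledge, no last-iterate rate was known for an uncoupled, parameter-free no-regret rule in general monotone games.

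**Contributions.** We answer the question affirmatively.

First, we give an uncoupled rule that needs no tuning and has regret $O(GD\sqrt T)$ against arbitrary feedback (Theorem 3.2).

Second, we prove that its last iterate has gap $O(1/T)$ in every smooth monotone game with compact action sets (Theorem 4.1). Players may start at different times, and the feedback may be arbitrary during an initial period. The rule is invariant under rescaling of each player's loss, so the result extends to games that are monotone only under unknown weights.

Third, a variant attains residual $O(1/T)$ on arbitrary closed convex sets (Theorem 5.2). Without constraints, the squared gradient norm is therefore $O(1/T^2)$.

The key idea comes from Lin et al. (2020). Monotonicity between consecutive iterates yields a decreasing quantity once the step-size is below an unknown threshold. One shrinks the step-size whenever a test fails, and splits the analysis at stopping times. Our task is to replace their joint test by a private one. We show that the errors caused by large steps are bounded by a sum of terms, each involving only *one player's own movement*. Each player can then control its own term.

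Two other ingredients have earlier sources. Our base update is a variant of the anchored reflected method of Cai and Zheng (2023b), and Lemma 2.4 is a form of the usual anchoring potential, related to the reduction of Cai et al. (2025). Step-sizes driven by the movement of the iterates appear in Bach and Levy (2019) and Ene et al. (2021).

## 2 Problem Setup

### 2.1 Definitions and Notation

There are $N$ players. Player $i$ chooses from a nonempty closed convex set $\mathcal X_i$ in a Euclidean space and has a loss $\ell_i$ that is differentiable in its own action. Let $\mathcal X=\prod_i\mathcal X_i$, $F_i=\nabla_{x_i}\ell_i$ and $F=(F_1,\dots,F_N)$. Bold letters denote joint quantities. We write $\Pi$ for Euclidean projection and $\mathcal N$ for the normal cone of the relevant action set. The letter $C$ denotes universal constants, which may change from line to line.

**Definition 2.1.** The game is *$L$-smooth and monotone*, where $L>0$, if for all $\mathbf x,\mathbf x'\in\mathcal X$,
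$$\langle F(\mathbf x)-F(\mathbf x'),\mathbf x-\mathbf x'\rangle\ge0,\qquad \|F(\mathbf x)-F(\mathbf x')\|\le L\|\mathbf x-\mathbf x'\|.$$

In such a game each loss is convex in the player's own action. The operator $F+\mathcal N$ is monotone, and its zeros are the Nash equilibria. We measure the quality of a profile by
$$\operatorname{Gap}(\mathbf y)=\sum_i\max_{p\in\mathcal X_i}\langle F_i(\mathbf y),y_i-p\rangle,\qquad \operatorname{Res}(\mathbf y)=\|\mathbf y-\Pi(\mathbf y-F(\mathbf y))\|.$$
The gap is used on compact sets. It bounds the total amount that the players could gain by unilateral deviations. The residual is used on unbounded sets, and equals $\|F(\mathbf y)\|$ when there are no constraints.

**Definition 2.2.** A learning rule is *uncoupled and parameter-free* if the player's action depends only on its own action set, its own past actions and gradients, and freely chosen initial values. If it plays $y_j$ and receives $g_j$ in its $j$-th round, its *regret* is $\operatorname{Reg}_n=\max_p\sum_{j\le n}\langle g_j,y_j-p\rangle$, where $p$ ranges over its action set.

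This linearized regret bounds the usual regret for convex losses.

### 2.2 Learning via Anchored Gradient Descent

We describe one player and drop its index. The counter $n$ is the player's own. Put
$$\theta_n=\frac2{n+1},\qquad A_n=\frac{n(n+1)}2,\qquad\text{so that } A_n\theta_n=n.$$
The player starts from a feasible $x_0$, with $w_0=0$ and $B_0=0$. In round $n$ it plays
$$y_n=\Pi(z_n+\theta_nw_{n-1}),\qquad\text{where } z_n=(1-\theta_n)x_{n-1}+\theta_nx_0. \tag{1}$$
After receiving $g_n$ it selects a positive number $B_n\ge B_{n-1}$ and sets
$$w_n=w_n(B_n),\qquad x_n=z_n+\theta_nw_n,\qquad\text{where } w_n(B)=\frac{\Pi\big(z_n-\tfrac nB g_n\big)-z_n}{\theta_n}. \tag{2}$$
Thus $x_n$ is a projected gradient step from $z_n$ with step-size $n/B_n$, and $y_n$ is a prediction of it. Our two algorithms differ only in the choice of $B_n$.

In all proofs we translate each action set so that $x_0=0$. We write
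$$\Delta_n=\|w_n-w_{n-1}\|,\qquad Q_n=B_{n-1}\Delta_n^2+(B_n-B_{n-1})\|w_n\|^2,\qquad S_n=\sum_{j\le n}Q_j .$$
We call $S_n$ the *dissipation*.

**Lemma 2.3.** *For arbitrary feedback:*

*(a) $\|y_n-x_n\|\le\theta_n\Delta_n$.*

*(b) There is $c_n\in\mathcal N(x_n)$ with $A_n(g_n+c_n)=-B_nw_n$.*

*(c) The function $B\mapsto B\|w_n(B)\|$ is nondecreasing and at most $A_n\|g_n\|$.*

*Proof.* Part (a) holds because $x_n=\Pi(z_n+\theta_nw_n)$ and $\Pi$ is nonexpansive. For (b), take $c_n=(B_n/n)(z_n-x_n)-g_n$.

The upper bound in (c) follows from $z_n=\Pi(z_n)$. The monotonicity is a standard property of projections, which we recall. For $0<\eta<\eta'$ let $d=z_n-\Pi(z_n-\eta g_n)$, and define $d'$ likewise. Adding the two projection inequalities gives $\langle d/\eta-d'/\eta',d-d'\rangle\le0$. By Cauchy–Schwarz,
$$(\|d\|/\eta-\|d'\|/\eta')(\|d\|-\|d'\|)\le0.$$
If $\|d\|/\eta<\|d'\|/\eta'$, both factors are negative, which is impossible. Hence $\|d\|/\eta\ge\|d'\|/\eta'$. ∎

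The next identity also concerns a single player. In a game, $f_n$ will be the player's gradient at the unplayed profile $\mathbf x$.

**Lemma 2.4.** *Let $f_1,f_2,\dots$ be arbitrary vectors. Put $r_n=f_n+c_n$, $e_n=A_n(f_n-g_n)$, and*
$$\Phi_n=A_n\langle r_n,x_n\rangle+\tfrac12B_n\|w_n\|^2-\langle e_n,w_n\rangle,$$
*with $r_0=e_0=0$ and $\Phi_0=0$. Let $\mu(n)=(n-1)n(n+1)/4$. Then for $n\ge1$,*
$$\Phi_n-\Phi_{n-1}+\tfrac12Q_n+\mu(n)\langle r_n-r_{n-1},x_n-x_{n-1}\rangle=-\langle e_{n-1},w_n-w_{n-1}\rangle, \tag{3}$$
$$\Phi_n=\tfrac12B_n\big(\|w_n-x_n\|^2-\|x_n\|^2\big)-\langle e_n,w_n-x_n\rangle. \tag{4}$$

*Proof.* By Lemma 2.3(b), $A_nr_n=-B_nw_n+e_n$. Substituting this into the definition of $\Phi_n$ gives (4).

For (3), we compute $J=\langle A_nr_n-A_{n-1}r_{n-1},w_n\rangle$ in two ways. Since $x_n=(1-\theta_n)x_{n-1}+\theta_nw_n$,
$$w_n=x_n+\tfrac{A_{n-1}}n(x_n-x_{n-1})=x_{n-1}+\tfrac{A_n}n(x_n-x_{n-1}).$$
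Pair the first expression with $r_n$ and the second with $r_{n-1}$. As $A_nA_{n-1}/n=\mu(n)$, we get
$$J=A_n\langle r_n,x_n\rangle-A_{n-1}\langle r_{n-1},x_{n-1}\rangle+\mu(n)\langle r_n-r_{n-1},x_n-x_{n-1}\rangle .$$
Using $A_nr_n=-B_nw_n+e_n$ instead,
$$J=-\tfrac12\big(B_n\|w_n\|^2-B_{n-1}\|w_{n-1}\|^2\big)-\tfrac12Q_n+\langle e_n-e_{n-1},w_n\rangle .$$
Equating the two expressions proves (3). ∎

## 3 Guarantees under Arbitrary Feedback

This section concerns one player whose action set has diameter at most $D>0$. Nothing is assumed about the gradients it receives.

> **Algorithm 1: Adaptive Anchored Gradient Descent**
>
> Choose a feasible $x_0$ and any $\gamma\ge0$ (the default is $0$). Set $w_0=0$, $B_0=b_1=0$ and $G_0=\gamma$. For $n=1,2,\dots$:
>
> 1. Play $y_n$ from (1) and receive $g_n$.
> 2. Set $G_n=\max\{G_{n-1},\|g_n\|\}$, $\underline B_n=nG_n/D$ and $\overline B_n=n^{3/2}G_n/D$.
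> 3. Set $B=\min\{\overline B_n,\max\{\underline B_n,b_n\}\}$.
> 4. While $\|w_n(B)\|>4D$ and $B<\overline B_n$, replace $B$ by $\min\{2B,\overline B_n\}$.
> 5. Set $B_n=B$, compute $w_n$ and $x_n$ from (2), and set $b_{n+1}=B_n+B_{n-1}\Delta_n^2/(4D^2)$.

If $\gamma=0$, the player repeats $x_0$ and starts its counter in the first round with a nonzero gradient. The earlier rounds cause no regret, and we may always assume $G_1>0$.

The sequence $B_n$ is nondecreasing, because $b_n\ge B_{n-1}$ and $\overline B_n\ge\overline B_{n-1}$. Step 4 uses no new feedback and at most $\lceil\frac12\log_2n\rceil$ extra projections.

### 3.1 Regret

**Lemma 3.1.** *For every $n\ge1$:*

*(a) Either $\|w_n\|\le4D$ or $B_n=\overline B_n$.*

*(b) $\|w_n\|\le2\sqrt nD$, $\ \Delta_n\le4\sqrt nD$, and $\|w_n-x_n\|\le3\sqrt nD$.*

*(c) $B_nD^2\le nG_nD+S_n/4$.*

*Proof.* Part (a) is the exit condition of Step 4.

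By Lemma 2.3(c), we always have $\|w_n\|\le(n+1)D/2$, and $\|w_n\|\le\sqrt nD$ when $B_n=\overline B_n$. The first bound gives $\|w_n\|\le2\sqrt nD$ for $n\le3$. The second, together with (a), gives it for $n\ge4$. The rest of (b) follows from the triangle inequality and $\|x_n\|\le D$.

For (c), let $m\le n$ be the last index with $B_m=\underline B_m$. It exists because $\underline B_1=\overline B_1$. Fix $j\in(m,n]$.

If Step 4 does not change $B$ in round $j$, then $B_j\le b_j$, so
$$B_j-B_{j-1}\le \frac{B_{j-2}\Delta_{j-1}^2}{4D^2}.$$
Otherwise some $B\in[B_j/2,B_j)$ has $\|w_j(B)\|>4D$. Lemma 2.3(c) then gives $\|w_j\|>2D$, so
$$B_j-B_{j-1}\le\frac{(B_j-B_{j-1})\|w_j\|^2}{4D^2}.$$
The numerators are distinct summands of $S_n$. Summing over $j$ and using $\underline B_m\le\underline B_n$ proves (c). ∎

**Theorem 3.2.** *For every sequence of gradients, Algorithm 1 satisfies $\operatorname{Reg}_n\le22\,G_nD\sqrt n$.*

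*Proof.* Write $G=G_n$ and $\beta_j=B_j/j\le G\sqrt j/D$, with $\beta_0=0$. For feasible $p$, the projection inequality gives
$$\langle g_j,x_j-p\rangle\le\beta_j\langle z_j-x_j,x_j-p\rangle\le\tfrac12\beta_j\big(\|x_{j-1}-p\|^2-\|x_j-p\|^2\big)+\beta_j\theta_jD^2 .$$
Since $B_j\ge B_{j-1}$, we have $\beta_{j-1}-\beta_j\le\beta_{j-1}/j$. Hence
$$\sum_{j\le n}(\beta_j-\beta_{j-1})_+=\beta_n+\sum_{j\le n}(\beta_{j-1}-\beta_j)_+\le3G\sqrt n/D.$$
Also $\sum_{j\le n}\beta_j\theta_jD^2\le4GD\sqrt n$. Summation by parts now yields
$$\sum_{j\le n}\langle g_j,x_j-p\rangle\le\tfrac{11}2GD\sqrt n.$$
Finally, Lemmas 2.3(a) and 3.1(b) give $\langle g_j,y_j-x_j\rangle\le G\theta_j\Delta_j\le8GD/\sqrt j$. These terms sum to at most $16GD\sqrt n$. ∎

### 3.2 The Cost of an Unknown Threshold

The next lemma is the core of the analysis. It shows that a player's dissipation pays for its own movement at *every* price $\lambda$, up to a controlled remainder. The algorithm does not depend on $\lambda$, so we may later take $\lambda$ proportional to $L$.

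**Lemma 3.3.** *Fix $\lambda>0$ and integers $n\ge m\ge1$. Put $k=\lambda D/G_m$ and*
$$\rho=\lambda D^2\big(n\log(e+k)+k^6+m^3\big).$$
*Then*
$$\lambda\sum_{j\le n}j\Delta_j^2\le S_n+C\rho,\qquad \lambda n\|w_n-x_n\|^2\le B_n\|w_n-x_n\|^2+C\rho .$$

*Proof.* The first stopping time is $\tau=\max\{m,\lceil16k^2\rceil\}$. It satisfies $\tau^3\le C(k^6+m^3)$ and
$$\overline B_j\ge4\lambda j\qquad(j\ge\tau). \tag{5}$$

**Rounds up to $\tau$.** By Lemma 3.1(b), these contribute at most $16\lambda D^2\tau^3\le C\rho$ to $\lambda\sum_jj\Delta_j^2$.

**Rounds after $\tau$.** Call a round $j>\tau$ *unstable* if $B_{j-1}<\lambda j$. Every other round $j>\tau$ satisfies $\lambda j\Delta_j^2\le Q_j$.

Let $j$ be unstable. By (5), $B_{j-1}<\overline B_{j-1}$, so $\|w_{j-1}\|\le4D$. If also $B_j<\overline B_j$, then $\Delta_j\le8D$. If instead $B_j=\overline B_j$, then $B_j-B_{j-1}\ge3\lambda j$, and
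$$\lambda j\Delta_j^2\le2\lambda j\|w_j\|^2+32\lambda jD^2\le Q_j+32\lambda jD^2 .$$
In both cases,
$$\lambda j\Delta_j^2-Q_j\le4\lambda jD^2\delta_j,\qquad\text{where }\delta_j=\min\{\Delta_j^2/(4D^2),\,16\}. \tag{6}$$

**Bounding the unstable rounds.** Split $(\tau,n]$ into blocks $(\nu,\min\{2\nu,n\}]$ with $\nu=\tau,2\tau,4\tau,\dots$. Consider a block that contains an unstable round. The second stopping time $j^*$ is the last such round in the block.

For $\nu<j\le j^*-2$, we have $B_{j+1}\le B_{j^*-1}<2\lambda\nu<\overline B_{j+1}$. The upper limit in Step 3 is therefore inactive in round $j+1$, and
$$B_{j+1}\ge b_{j+1}\ge B_{j-1}(1+\delta_j).$$
Moreover, $B_\nu\ge\nu G_m/D=\lambda\nu/k$. If $j^*\ge\nu+3$, telescoping gives
$$\prod_{j=\nu+1}^{j^*-2}(1+\delta_j)\le\frac{B_{j^*-1}B_{j^*-2}}{B_{\nu+1}B_\nu}\le(2k)^2 .$$
We have $\delta\le6\log(1+\delta)$ on $[0,16]$. Adding the last two rounds, we obtain in all cases
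$$\sum_{j=\nu+1}^{j^*}\delta_j\le32+12\log(1+2k).$$
By (6), the block contributes at most $C\lambda\nu D^2\log(e+k)$ to $\sum_j(\lambda j\Delta_j^2-Q_j)$. The values of $\nu$ sum to at most $2n$. This proves the first inequality.

The second inequality is immediate if $B_n\ge\lambda n$. If $n<\tau$, its left side is at most $9\lambda\tau^2D^2\le C\rho$. In the remaining case, (5) gives $B_n<\overline B_n$. Then $\|w_n-x_n\|\le5D$, and the left side is at most $25\lambda nD^2\le C\rho$. ∎

## 4 Convergence under Compact Action Sets

We now let all players use Algorithm 1. Rounds of the game are indexed by $t$. Player $i$ starts in round $s_i+1$, so its own counter in round $t$ is $n_i(t)=t-s_i$. A subscript $(i,t)$ denotes the value of that player's variable in round $t$ of the game.

**Theorem 4.1.** *Consider an $L$-smooth monotone game with $\operatorname{diam}\mathcal X_i\le D_i$. Let $s$ be an integer with $0\le s_i\le s$ for all $i$. Suppose that the feedback is arbitrary in rounds $t\le s$, and that $g_{i,t}=F_i(\mathbf y_t)$ for $t>s$. Put $\kappa_i=LD_i/G_{i,s+1}$. Then for every $T>s$,*
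$$\begin{aligned}\operatorname{Gap}(\mathbf y_T)\le{}&\frac CT\sum_i\Big(G_{i,T}D_i+LD_i^2\log(e+\kappa_i)\Big)\\&+\frac C{T^2}\sum_i\Big(s^4\big(G_{i,T}D_i+LD_i^2\big)+\kappa_i^6LD_i^2\Big).\end{aligned}$$

*Proof.* Let $\Gamma=\sum_iG_{i,T}D_i$, $\mathbf D^2=\sum_iD_i^2$ and $\boldsymbol\Delta_t=\|\mathbf w_t-\mathbf w_{t-1}\|$. Define
$$\Xi=(T+s^4)\Gamma+L\sum_iD_i^2\big(T\log(e+\kappa_i)+\kappa_i^6+s^4\big).$$
We must show that $T^2\operatorname{Gap}(\mathbf y_T)\le C\Xi$. Put $t_0=5s+2$. For $T\le t_0$, the claim follows from $\operatorname{Gap}(\mathbf y_T)\le\Gamma$. We therefore assume $T>t_0$.

**Aligning the clocks.** For $t\ge t_0$ we have $4t/5\le n_i(t)\le t$ and $n_i(t)-1\ge\max\{4s+1,t/2\}$. Define
$$\omega_{i,t}=\frac{\mu(t)}{\mu(n_i(t))}=\prod_{a\in\{-1,0,1\}}\Big(1+\frac{s_i}{n_i(t)+a}\Big).$$
Each factor lies in $[1,5/4]$, and it decreases by at most $4s/t^2$ from round $t$ to round $t+1$. Hence
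$$1\le\omega_{i,t}\le2,\qquad 0\le\omega_{i,t}-\omega_{i,t+1}\le19s/t^2 . \tag{7}$$

Apply Lemma 2.4 to each player with $f_{i,t}=F_i(\mathbf x_t)$ for $t>s$; the earlier values play no role. Lemma 2.3(a) and smoothness give, for $t\ge t_0$,
$$\|\mathbf e_t\|\le t^2L\|\mathbf x_t-\mathbf y_t\|\le3Lt\boldsymbol\Delta_t . \tag{8}$$
Multiply (3) by $\omega_{i,t}$ and sum over $i$. The terms containing $\mu$ combine into
$$\mu(t)\langle\mathbf r_t-\mathbf r_{t-1},\mathbf x_t-\mathbf x_{t-1}\rangle,$$
which is nonnegative because $\mathbf r_t\in(F+\mathcal N)(\mathbf x_t)$. Summing over $t_0<t\le T$ yields
$$\sum_i\Big(\omega_{i,T}\Phi_{i,T}+\frac12\sum_{t=t_0+1}^T\omega_{i,t}Q_{i,t}\Big)\le\mathrm I+\mathrm{II}+\mathrm{III}, \tag{9}$$
where
$$\mathrm I=\sum_i\omega_{i,t_0}\Phi_{i,t_0},\qquad \mathrm{II}=-\sum_i\sum_{t=t_0}^{T-1}(\omega_{i,t}-\omega_{i,t+1})\Phi_{i,t},\qquad \mathrm{III}=2\sum_{t=t_0+1}^T\|\mathbf e_{t-1}\|\boldsymbol\Delta_t .$$
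We bound these terms using
$$P=L\sum_{t=t_0}^Tt\boldsymbol\Delta_t^2+LT\|\mathbf w_T-\mathbf x_T\|^2 .$$
The essential point is that $P$ is a sum over players, each summand involving only that player's variables.

**Bounding term I.** Use (4), (8), Lemma 3.1(b) and $B_{i,t}\le t^{3/2}G_{i,T}/D_i$. They give
$$\mathrm I\le C\big(t_0^{5/2}\Gamma+t_0^2L\mathbf D^2\big)\le C\Xi.$$

**Bounding term II.** The same facts give $-\Phi_{i,t}\le\frac12t^{3/2}G_{i,T}D_i+3\sqrt tD_i\|e_{i,t}\|$. By (7), (8), Cauchy–Schwarz and Young's inequality,
$$\mathrm{II}\le C\sum_{t=t_0}^{T-1}\frac{s}{\sqrt t}\big(\Gamma+L\mathbf D\boldsymbol\Delta_t\big)\le Cs\sqrt T\,\Gamma+CL\sum_{t=t_0}^{T-1}\Big(t\boldsymbol\Delta_t^2+\frac{s^2\mathbf D^2}{t^2}\Big)\le C(\Xi+P).$$

**Bounding term III.** By (8) and $2\boldsymbol\Delta_{t-1}\boldsymbol\Delta_t\le\boldsymbol\Delta_{t-1}^2+\boldsymbol\Delta_t^2$, we have $\mathrm{III}\le6P$.

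**Closing the estimate.** Write $M_i=B_{i,T}\|w_{i,T}-x_{i,T}\|^2$ and $S_i=S_{i,T}$. Lemma 3.1(b) gives $S_{i,t_0}\le Ct_0^{7/2}G_{i,T}D_i$. Combining this with (4) and Lemma 3.1(c),
$$\Phi_{i,T}+\frac12\sum_{t=t_0+1}^TQ_{i,t}\ge\frac12M_i+\frac38S_i-C(T+s^4)G_{i,T}D_i-\|e_{i,T}\|\,\|w_{i,T}-x_{i,T}\| .$$
In (9) we have $\omega_{i,t}\ge\omega_{i,T}$ and $\omega_{i,T}\in[1,2]$. Also, (8) gives $2\|\mathbf e_T\|\,\|\mathbf w_T-\mathbf x_T\|\le3P$. Hence there is a universal constant $C_1\ge1$ such that
$$\sum_i(M_i+S_i)\le C_1(\Xi+P). \tag{10}$$

Now apply Lemma 3.3 to each player, with $\lambda=4C_1L$, $n=n_i(T)$ and $m=n_i(s+1)\le s+1$. Then $k=4C_1\kappa_i$, so the remainders $\rho$ sum to at most $C\Xi$. Since $t\le2n_i(t)$ for $t\ge t_0$,
$$P\le\frac1{2C_1}\sum_i(M_i+S_i)+C\Xi .$$
Together with (10) and Lemma 3.1(c), this proves
$$P+\sum_i\big(M_i+S_i+B_{i,T}D_i^2\big)\le C\Xi . \tag{11}$$

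**Passing to the played action.** Fix $i$ and $p\in\mathcal X_i$, and write $n=n_i(T)$. Since $\langle c_{i,T},x_{i,T}-p\rangle\ge0$, Lemma 2.3(b) gives
$$A_n\langle g_{i,T},x_{i,T}-p\rangle\le B_{i,T}\|w_{i,T}\|D_i\le\tfrac12M_i+\tfrac32B_{i,T}D_i^2 .$$
By Lemma 2.3(a),
$$A_n\langle g_{i,T},y_{i,T}-x_{i,T}\rangle\le nG_{i,T-1}\Delta_{i,T}+T\|g_{i,T}-g_{i,T-1}\|\Delta_{i,T}.$$
We have $nG_{i,T-1}/D_i\le2B_{i,T-1}$, so the first term on the right satisfies
$$nG_{i,T-1}\Delta_{i,T}\le nG_{i,T-1}\big(D_i+\Delta_{i,T}^2/D_i\big)\le TG_{i,T}D_i+2S_i .$$
The second terms, summed over $i$, are at most $TL\mathbf D\boldsymbol\Delta_T\le LT\mathbf D^2+P$.

Finally, $A_n\ge T^2/4$, and each player's summand in the gap is nonnegative. Maximizing over $p$, summing over $i$ and using (11) gives $T^2\operatorname{Gap}(\mathbf y_T)\le C\Xi$. ∎

**Remark 4.2 (The constants).** If all players start together with $\gamma=1$, then $s=0$ and $\kappa_i\le LD_i$. The bound then depends only on $L$, the diameters and the gradient bounds.

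With $\gamma=0$, a very small first gradient need not make $\kappa_i$ large. The integer $s$ belongs only to the analysis, and it may be as large as $T^{1/4}$ without changing the leading order. A player whose gradient is always zero never moves and contributes nothing to the gap. In that case the theorem applies to the game among the others.

**Corollary 4.3.** *Suppose that $(\alpha_1F_1,\dots,\alpha_NF_N)$ is Lipschitz and monotone for some weights $\alpha_i>0$, unknown to the players, and that the action sets are compact. If all players use Algorithm 1 as in Theorem 4.1, then $\operatorname{Gap}(\mathbf y_T)=O(1/T)$. Each player's regret in self-play is $O(\log T)$, even against a comparator that changes in every round.*

*Proof.* Multiplying a player's gradients and its $\gamma$ by $\alpha_i$ multiplies $G_n$, $b_n$ and $B_n$ by $\alpha_i$, and leaves its actions unchanged. Apply Theorem 4.1 to the rescaled game, in which $G_{i,T}$ is bounded by compactness. Summing the gap over the rounds gives the regret bound. ∎

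This weighted condition is the non-strict form of the diagonal concavity of Rosen (1965).

**Remark 4.4 (What is not claimed).** The orders in $T$ in Theorems 3.2 and 4.1 are optimal. We do not know whether the factor $\log(e+\kappa_i)$ or the lower-order term $\kappa_i^6/T^2$ is necessary. Our self-play regret is logarithmic, as in Cai and Zheng (2023a), whereas Hsieh et al. (2021) obtain constant regret against a fixed comparator. The convergence results assume exact gradients after the initial period.

## 5 Convergence under Unbounded Action Sets

Algorithm 1 uses the diameter of the player's own action set. When there is no diameter, we let the permitted size of $w_n$ grow with $B_n$.

> **Algorithm 2: Adaptive Anchored Gradient Descent without a Diameter**
>
> Choose a feasible $x_0$. Set $w_0=0$, $B_0=0$ and $\Delta_0=0$. For $n=1,2,\dots$:
>
> 1. Play $y_n$ from (1) and receive $g_n$.
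> 2. Set $B=B_{n-1}+1+(n-1)\Delta_{n-1}^2$.
> 3. While $n\|w_n(B)\|^2>B$, double $B$.
> 4. Set $B_n=B$, and compute $w_n$ and $x_n$ from (2).

The loop terminates by Lemma 2.3(c).

**Lemma 5.1.** *For arbitrary feedback, every $n\ge1$ and every $M\ge1$:*

*(a) $n\|w_n\|^2\le B_n$, $\ n\Delta_n^2\le6B_n$, and $\sum_{j\le n}j\Delta_j^2\le7B_n$.*

*(b) $B_n\le74\,(Mn+S_n/M)$.*

*Proof.* The first inequality in (a) is the exit condition of Step 3. It implies
$$n\Delta_n^2\le2n\|w_n\|^2+2n\|w_{n-1}\|^2\le2B_n+4B_{n-1}\le6B_n.$$
Step 2 gives $\sum_{j<n}j\Delta_j^2\le B_n$, which completes (a).

For (b), let $m$ be the last index in $\{0,\dots,n\}$ with $B_m\le Mm$. Fix $j\in(m,n]$.

**Case I: Step 3 doubles $B$ in round $j$.** The test failed at $B_j/2$. By Lemma 2.3(c), $j\|w_j\|^2>B_j/8>Mj/8$. Hence $B_j-B_{j-1}\le8Q_j/M$.

**Case II: Step 3 does not change $B$.** Part (a) gives $B_j\le7B_{j-1}+1$. If moreover $j\ge m+3$, then $B_{j-2}>M(j-2)\ge M(j-1)/2$. Hence $B_j-B_{j-1}\le1+2Q_{j-1}/M$.

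In both cases $B_j\le7B_{j-1}+1+8S_n/M$. Using this for the first two rounds after $m$ gives
$$B_{\min\{m+2,n\}}\le49Mm+8+64S_n/M.$$
The remaining rounds add at most $n+10S_n/M$. ∎

**Theorem 5.2.** *Consider an $L$-smooth monotone game with closed convex action sets and a Nash equilibrium $\mathbf x^*$. Suppose that all players run Algorithm 2 from round 1 with exact gradients. Put $K=1+L+\|\mathbf x^*-\mathbf x_0\|^2$. Then for every $T\ge1$,*
$$\operatorname{Res}(\mathbf y_T)\le\frac{C(NK)^{3/2}}T .$$

*Proof.* Write $R=\|\mathbf x^*\|$, $\mathbf B=\sum_iB_{i,T}$ and $\mathbf S=\sum_iS_{i,T}$. Apply Lemma 2.4 with $f_{i,t}=F_i(\mathbf x_t)$. The clocks agree, so $\|\mathbf e_t\|\le Lt\boldsymbol\Delta_t$. Sum (3) over players and rounds, and use monotonicity and Lemma 5.1(a). This gives
$$\sum_i\Phi_{i,T}+\tfrac12\mathbf S\le L\sum_{t\le T}t\boldsymbol\Delta_t^2\le7L\mathbf B .$$

Since $\mathbf x^*$ is a zero of $F+\mathcal N$, we have $\langle\mathbf r_T,\mathbf x_T\rangle\ge\langle\mathbf r_T,\mathbf x^*\rangle$. Insert this into the definition of $\Phi$ and use $A_Tr_{i,T}=-B_{i,T}w_{i,T}+e_{i,T}$. We obtain
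$$\sum_i\Phi_{i,T}\ge\sum_iB_{i,T}\big(\tfrac12\|w_{i,T}\|^2-\langle w_{i,T},x_i^*\rangle\big)-\langle\mathbf e_T,\mathbf w_T-\mathbf x^*\rangle\ge-\tfrac12R^2\mathbf B-\|\mathbf e_T\|\,\|\mathbf w_T-\mathbf x^*\| .$$
By Young's inequality and Lemma 5.1(a),
$$\|\mathbf e_T\|\,\|\mathbf w_T-\mathbf x^*\|\le\tfrac12LT\boldsymbol\Delta_T^2+LT\|\mathbf w_T\|^2+LTR^2\le4L\mathbf B+LTR^2 .$$
The last three displays give $\mathbf S\le22K\mathbf B+2K^2T$.

Now sum Lemma 5.1(b) over the players with $M=44\cdot74\,K$. The result is $\mathbf B\le CNKT+\mathbf B/2$, so
$$\mathbf B\le CNKT. \tag{12}$$

Since $\mathbf x_T=\Pi(\mathbf x_T+\mathbf c_T)$ and $\mathbf g_T=F(\mathbf y_T)$, nonexpansiveness gives
$$\operatorname{Res}(\mathbf y_T)\le\|\mathbf g_T+\mathbf c_T\|+2\|\mathbf y_T-\mathbf x_T\|.$$
By Lemmas 2.3 and 5.1(a),
$$\|\mathbf g_T+\mathbf c_T\|\le\frac1{A_T}\Big(\frac1T\sum_iB_{i,T}^3\Big)^{1/2}\le\frac{\mathbf B^{3/2}}{A_T\sqrt T},\qquad \|\mathbf y_T-\mathbf x_T\|\le\theta_T\sqrt{\frac{6\mathbf B}T}.$$
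Substituting (12) completes the proof. ∎

**Remark 5.3.** Cocoercive games are smooth and monotone. In the unconstrained setting of Lin et al. (2020), Algorithm 2 therefore achieves $\|F(\mathbf y_T)\|^2=O(1/T^2)$ without access to the joint gradient. We claim neither an adversarial regret bound for Algorithm 2 nor that its dependence on $N$ and $K$ is optimal.
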